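\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\fa{\mathfrak{a}}
\def\Card{\mathrm{Card}}
\newcommand{\ket}[1]{\vert #1\rangle}

\title{The Steinberg-Lusztig tensor product theorem,\\
straightening relations and Weyl's character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the Lanini-Ram product theorem for abstract Fock space, for every
Lie type and every $\ell$. Each straightening relation is written as a reflection invariant
polynomial times a relation with at most two terms. This factorization shows at once that
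symmetric functions act on Fock space, and modulo $t^{\frac12}$ it reduces the product
theorem to Weyl's character formula. No crystals, paths or tableaux are needed.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Lanini, Ram and Sobaje \cite{LRS} attached to a root system and a positive integer $\ell$ an
abstract Fock space $\cF_\ell$, presented by straightening relations modelled on those of
Kashiwara, Miwa and Stern \cite{KMS}. It has a standard basis $\ket{\lambda}$ and a
Kazhdan-Lusztig basis $C_\lambda$. Lanini and Ram \cite[Theorem 1.3]{LR} proved that
$$C_{\lambda_0+\ell\lambda_1}=s_{\lambda_1^*}\cdot C_{\lambda_0},
\qquad\hbox{for $\lambda_0$ $\ell$-restricted and $\lambda_1$ dominant,}$$
where $s_{\lambda_1^*}$ is a Weyl character. This is the Fock space form of Lusztig's tensor
product theorem for quantum groups at roots of unity \cite{Lu89}. In type A it is due to
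Leclerc and Thibon \cite[Theorem 6.9]{LT}, whose proof uses ribbon tableaux.

In Section 1 we give a new proof (Theorem \ref{product}). We keep the plan of \cite{LT} and
\cite{LR}, which is to check that the right hand side is bar invariant and to find it modulo
$t^{\frac12}$, and our check of bar invariance is the one in \cite{LR}. The rest of the
argument in \cite{LR} has three parts: a case by case verification that symmetric functions
preserve the relations, a computation giving a sign rule modulo $t^{\frac12}$, and a
cancellation of Littelmann paths in pairs, following \cite{Li}. Here one factorization of the
relations (Proposition \ref{factor}) replaces the first two parts, and one line of Weyl's
formula replaces the third. We quote only that formula and the theorem of \cite{LRS} which
defines the $C_\lambda$. No result of \cite{LR} enters the proof.

Both ingredients have precedents. Generating $q$-wedge relations from the simplest ones by
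symmetric polynomials in two variables is an idea from \cite{KMS} and \cite{KMPY}, and an
instance of our factorization occurs in Case 2 of the proof of \cite[Proposition 1.1]{LR}.
The point here is to use it as the presentation of $\cF_\ell$. The antisymmetrization is the
classical one behind Brauer's rule for tensor products \cite{Br}. In the spherical Hecke
algebra, Lusztig \cite{Lu83} identified the Kazhdan-Lusztig basis with the Weyl characters,
and Knop \cite{Kn} reproved this using Demazure's formula. Related factorizations in the
lowest two-sided cell were studied by Xi \cite{Xi}, Blasiak \cite{Bl} and Guilhot \cite{Gu}.

In Section 2 we note that for $\lambda_0=(\ell-1)\rho$ the congruences in the proof are
equalities. This gives the identity from which \cite{LR} obtains the Casselman-Shalika
formula \cite{CS}.

\section{The product theorem in abstract Fock space $\cF_\ell$}

Let $\fa_\ZZ^*$ be the character lattice of a maximal torus of a complex reductive group.
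Write $W_0$ for the Weyl group, $w_0$ for its longest element, $R^+$ for the positive roots
and $\rho$ for half their sum. For $1\le i\le n$ write $\alpha_i$, $\alpha_i^\vee$ and $s_i$
for the simple roots, coroots and reflections. Put $w\circ\lambda=w(\lambda+\rho)-\rho$.
The set of dominant weights is $(\fa_\ZZ^*)^+$, and $\le$ is the dominance order.

Fix $\ell\in\ZZ_{>0}$, and put $v=t^{\frac12}$ and $\KK=\ZZ[v,v^{-1}]$. Let $V$ be the free
$\KK$-module on the symbols $\ket{\lambda}$, $\lambda\in\fa_\ZZ^*$. To each pair $(i,\lambda)$
with
$$\langle\lambda+\rho,\alpha_i^\vee\rangle=k\ell+j,\qquad k\ge 0,\quad 0\le j<\ell,$$
attach the weight $\lambda^{(1)}=\lambda-j\alpha_i$ and the \emph{straightening relation}
\begin{equation}\label{relations}
\begin{cases}
\ket{\lambda}, &\hbox{if $k=0$ and $j=0$,}\\
\ket{s_i\circ\lambda}+\ket{\lambda}, &\hbox{if $k>0$ and $j=0$,}\\
\ket{s_i\circ\lambda}+v\ket{\lambda}, &\hbox{if $k=0$ and $j>0$,}\\
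\ket{s_i\circ\lambda}+v\ket{s_i\circ\lambda^{(1)}}+\ket{\lambda^{(1)}}+v\ket{\lambda},
&\hbox{if $k>0$ and $j>0$.}
\end{cases}
\end{equation}
The \emph{abstract Fock space} is $\cF_\ell=V/I$, where $I$ is the $\KK$-span of these
elements. (In \cite{LRS} and \cite{LR} the first relation is written
$\ket{\lambda}=-\ket{\lambda}$. It is understood there as $\ket{\lambda}=0$, as it must be
for $\cF_\ell$ to be free; see \cite[Remark 1.2]{LR}.) The \emph{bar involution} of
$\cF_\ell$ is semilinear with respect to $\overline{v}=v^{-1}$ and satisfies
\begin{equation}\label{bar}
\overline{\ket{\lambda}}=(-1)^{N}v^{N_\lambda-N}\ket{w_0\circ\lambda},
\qquad\hbox{for $\lambda\in\fa_\ZZ^*$,}
\end{equation}
where $N=\Card(R^+)$ and $N_\lambda$ counts the $\alpha\in R^+$ with
$\langle\lambda+\rho,\alpha^\vee\rangle\in\ell\ZZ$.

By \cite[Theorem 1.1 and Proposition 2.1]{LRS}, the $\ket{\lambda}$ with $\lambda$ dominant
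are a $\KK$-basis of $\cF_\ell$, and for each dominant $\lambda$ there is a unique element
$$C_\lambda=\overline{C_\lambda}\ \in\ \ket{\lambda}
+\sum_{\mu\in(\fa_\ZZ^*)^+,\ \mu<\lambda}v\ZZ[v]\,\ket{\mu}.$$
Let $\cL$ be the $\ZZ[v]$-span of the $\ket{\lambda}$ with $\lambda$ dominant, and write
$\equiv$ for congruence modulo $v\cL$. By unitriangularity the $C_\mu$ are also a
$\ZZ[v]$-basis of $\cL$. A bar invariant element of $v\cL$ has bar invariant coordinates in
$v\ZZ[v]$ in this basis, so it is $0$. Hence
\begin{equation}\label{unique}
\hbox{$C_\lambda$ is the only bar invariant element of $\cL$ which is $\equiv\ket{\lambda}$.}
\end{equation}

We assume that $\fa_\ZZ^*$ contains the fundamental weights $\omega_1,\ldots,\omega_n$, and
so contains $\rho$. This loses nothing. Indeed, \eqref{relations} and \eqref{bar} respect
cosets of the root lattice, so adjoining the $\omega_i$ embeds $\cF_\ell$ as a bar stable
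direct summand of a larger Fock space and leaves the $C_\lambda$ unchanged.

\subsection{The action of symmetric functions on $\cF_\ell$}

Let $\KK[Y]$ be the group algebra of $\fa_\ZZ^*$, with basis $\{Y^\mu\}$ and
$wY^\mu=Y^{w\mu}$ for $w\in W_0$. It acts on $V$ by
$$Y^\mu\cdot\ket{\gamma}=\ket{\gamma+\ell\mu}.$$
Let $B_i=\{\beta\in\fa_\ZZ^*\ |\ -\ell<\langle\beta+\rho,\alpha_i^\vee\rangle\le 0\}$, and for
$\beta\in B_i$ define $r_i(\beta)\in V$ by
$$r_i(\beta)=\begin{cases}
\ket{\beta}, &\hbox{if $s_i\circ\beta=\beta$,}\\
\ket{\beta}+v\ket{s_i\circ\beta}, &\hbox{otherwise.}
\end{cases}$$

\begin{prop}\label{factor}
The submodule $I$ is spanned by the elements
$$f\cdot r_i(\beta),\qquad\hbox{with $1\le i\le n$,\quad $\beta\in B_i$,\quad
$f\in\KK[Y]$ and $s_if=f$.}$$
In particular $I$ is stable under $\KK[Y]^{W_0}$, which therefore acts on $\cF_\ell$.
\end{prop}

\begin{proof}
The $s_i$-invariants in $\KK[Y]$ are spanned by the orbit sums $m_\nu$ with
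$k=\langle\nu,\alpha_i^\vee\rangle\ge0$, where $m_\nu=Y^\nu$ if $k=0$ and
$m_\nu=Y^\nu+Y^{s_i\nu}$ if $k>0$. Given such a $\nu$ and $\beta\in B_i$, put
$j=-\langle\beta+\rho,\alpha_i^\vee\rangle$ and $\lambda=s_i\circ\beta+\ell\nu$. Then
$\langle\lambda+\rho,\alpha_i^\vee\rangle=k\ell+j$ and $s_i\circ\beta=\beta+j\alpha_i$, so
\begin{align*}
Y^{\nu}\cdot\ket{\beta}&=\ket{\lambda^{(1)}},
& Y^{\nu}\cdot\ket{s_i\circ\beta}&=\ket{\lambda},\\
Y^{s_i\nu}\cdot\ket{\beta}&=\ket{s_i\circ\lambda},
& Y^{s_i\nu}\cdot\ket{s_i\circ\beta}&=\ket{s_i\circ\lambda^{(1)}}.
\end{align*}
Thus $m_\nu\cdot r_i(\beta)$ is exactly the relation \eqref{relations} for $(i,\lambda)$.
Every relation arises in this way, by taking $\nu=k\omega_i$ and
$\beta=s_i\circ(\lambda-\ell\nu)$.
\end{proof}

\begin{prop}\label{lattice}
For every $\mu\in\fa_\ZZ^*$ the image of $\ket{\mu}$ in $\cF_\ell$ lies in $\cL$.
In particular $\cL$ is stable under $\ZZ[Y]^{W_0}$.
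\end{prop}

\begin{proof}
Use descending induction, for $\le$, on the finite set $S$ of weights in the convex hull of
$W_0\circ\mu$. If $\gamma\in S$ is dominant then $\ket{\gamma}\in\cL$. If not, then
$\gamma=s_i\circ\lambda$ for some $(i,\lambda)$ with
$\langle\lambda+\rho,\alpha_i^\vee\rangle\ge0$. The relation \eqref{relations} writes
$\ket{\gamma}$ as a (possibly empty) $\ZZ[v]$-combination of vectors $\ket{\gamma'}$ with
$\gamma'>\gamma$ on the segment from $\gamma$ to $s_i\circ\gamma$. These $\gamma'$ lie in $S$.
\end{proof}

\subsection{The product theorem}

Let $J=\sum_{w\in W_0}\det(w)\,w$, an operator on $\ZZ[Y]$. For dominant $\lambda$, the
\emph{Weyl character} $\chi_\lambda\in\ZZ[Y]^{W_0}$ is given by Weyl's formula
$\chi_\lambda\,J(Y^\rho)=J(Y^{\lambda+\rho})$. Since $\chi_\lambda$ is $W_0$-invariant, this
can be written
\begin{equation}\label{Weyl}
J(\chi_\lambda Y^\rho)=J(Y^{\lambda+\rho}).
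\end{equation}
The variables of \cite{LR} are $X^\mu=Y^{\mu^*}$, where $\mu^*=-w_0\mu$. So the operator
called $s_{\lambda^*}$ there is our $\chi_\lambda$. A weight $\lambda_0$ is
\emph{$\ell$-restricted} if $0\le\langle\lambda_0,\alpha_i^\vee\rangle<\ell$ for all $i$.

\begin{thm}\label{product}
If $\lambda=\lambda_0+\ell\lambda_1$ with $\lambda_0$ $\ell$-restricted and $\lambda_1$
dominant, then
$$C_\lambda=\chi_{\lambda_1}\cdot C_{\lambda_0}.$$
\end{thm}

\begin{proof}
By \eqref{unique} it suffices to prove that
\begin{enumerate}
\item[(a)] $\chi_{\lambda_1}\cdot C_{\lambda_0}$ is bar invariant, and
\item[(b)] $\chi_{\lambda_1}\cdot C_{\lambda_0}\equiv\ket{\lambda}$.
\end{enumerate}

\noindent
(a) For all weights $\gamma$ and $\mu$ we have $N_{\gamma+\ell\mu}=N_\gamma$ and
$w_0\circ(\gamma+\ell\mu)=w_0\circ\gamma+\ell w_0\mu$. So \eqref{bar} gives
$\overline{\chi_{\lambda_1}\cdot\ket{\gamma}}=(w_0\chi_{\lambda_1})\cdot\overline{\ket{\gamma}}
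=\chi_{\lambda_1}\cdot\overline{\ket{\gamma}}$. Thus $\chi_{\lambda_1}$ commutes with the bar
involution, which fixes $C_{\lambda_0}$.

\smallskip\noindent
(b) Put $\beta=\lambda_0-\ell\rho$. Since
$\langle\beta+\rho,\alpha_i^\vee\rangle=\langle\lambda_0,\alpha_i^\vee\rangle+1-\ell$ and
$\lambda_0$ is $\ell$-restricted, $\beta$ lies in $B_i$ for every $i$.
By Proposition \ref{lattice} there is a $\ZZ$-linear map
$$\pi\colon\ZZ[Y]\to\cL/v\cL,\qquad Y^\mu\mapsto\ket{\beta+\ell\mu}+v\cL.$$
For $f\in\ZZ[Y]$, the element $(f+s_if)\cdot r_i(\beta)$ is zero in $\cF_\ell$ by
Proposition \ref{factor}. Its terms with a factor of $v$ lie in $v\cL$ by
Proposition \ref{lattice}, so $\pi(s_if)=-\pi(f)$. As this holds for every $i$,
$$\pi(Jf)=\Card(W_0)\,\pi(f).$$
Apply $\pi$ to \eqref{Weyl} and cancel $\Card(W_0)$ in the free abelian group $\cL/v\cL$.
The result is $\pi(\chi_{\lambda_1}Y^\rho)=\pi(Y^{\lambda_1+\rho})$, that is,
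$$\chi_{\lambda_1}\cdot\ket{\lambda_0}\equiv\ket{\lambda_0+\ell\lambda_1}.$$
Since $C_{\lambda_0}\equiv\ket{\lambda_0}$ and $\chi_{\lambda_1}$ preserves $v\cL$, this
is (b).
\end{proof}

\begin{remark}
Take the group $SL_2$ with $\ell=5$, and identify weights with integers so that $\rho=1$.
For $\lambda_0=0$ we have $\beta=-5$ and $r_1(\beta)=\ket{{-5}}+v\ket{3}$. Since
$C_0=\ket{0}$, $\chi_2=Y^2+1+Y^{-2}$ and $\ket{{-2}}=-v\ket{0}$,
$$C_{10}=\ket{10}+(Y+Y^{-1})\cdot\ket{{-5}}
=\ket{10}-v(Y+Y^{-1})\cdot\ket{3}
=\ket{10}-v\ket{8}+v^2\ket{0}.$$
\end{remark}

\section{The Casselman-Shalika formula}

For one choice of $\lambda_0$ there is no need to reduce modulo $v$.

\begin{prop}\label{Steinberg}
If $\lambda$ is dominant then
$\chi_\lambda\cdot\ket{\ell\rho-\rho}=\ket{\ell(\lambda+\rho)-\rho}$ in $\cF_\ell$.
\end{prop}

\begin{proof}
For $\lambda_0=(\ell-1)\rho$ we have $\beta=-\rho$, so $r_i(\beta)=\ket{\beta}$ for every $i$.
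By Proposition \ref{factor}, the $\ZZ$-linear map $\ZZ[Y]\to\cF_\ell$ given by
$Y^\mu\mapsto\ket{\ell\mu-\rho}$ kills every $f+s_if$. Apply it to \eqref{Weyl} and cancel
$\Card(W_0)$ as before.
\end{proof}

In \cite[\S2]{LR} the vector $\ket{\ell\mu^*-\rho}$ is identified, up to a fixed power of
$t^{\frac12}$, with the Whittaker function $A_\mu$ in the affine Hecke algebra. Under that
identification, Proposition \ref{Steinberg} for $\lambda^*$ is the Casselman-Shalika formula
$s_\lambda A_\rho=A_{\lambda+\rho}$.

\end{document}
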